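\documentclass{amsart}

\usepackage{amssymb}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\usepackage{hyperref}

\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newcommand{\hprism}{\widehat{\prism}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nyg}[1]{\mathcal{N}^{\geq #1}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\can}{\mathrm{can}}
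\newcommand{\ctr}{\mathrm{ctr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tilxi}{\tilde{\xi}}

\begin{document}

\title{The cyclotomic trace in degree $2$ as a primitive element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ansch\"utz and Le Bras that, over
quasi-regular semiperfectoid $\Z_p^{\mathrm{cycl}}$-algebras, the $p$-completed
cyclotomic trace in degree $2$ is the $q$-logarithm. The point is that every natural
homomorphism from the Tate module of the units to $\pi_0\TC^-$ is a multiple of the
trace, because the primitive classes in the homology of $\CP^\infty$ all lie in degree $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $p$ be a prime. Ansch\"utz and Le Bras \cite{ALB} showed that, for a large class of
$p$-complete rings $R$, the cyclotomic trace $K(R;\Z_p)\to\TC(R;\Z_p)$ is given on the
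classes in $\pi_2$ which come from roots of unity by the $q$-logarithm
$$
\log_q(X)=\sum_{n=1}^\infty(-1)^{n-1}q^{-n(n-1)/2}\,
\frac{(X-1)(X-q)\cdots(X-q^{n-1})}{[n]_q},
$$
where $[n]_q=1+q+\dots+q^{n-1}$. This paper gives a short proof of their theorem. Rather
than compute the trace, we show that up to scalars it is the only natural homomorphism
with its source and target. We first introduce the objects in the statement and list the
results that will be quoted.

\subsection{$K$-theory and topological cyclic homology}\label{sec:inputs}

Let $\cO=\Z_p^{\mathrm{cycl}}$ be the $p$-completion of $\Z_p[\mu_{p^\infty}]$, and choose
a compatible system $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ of primitive $p$-power
roots of unity. Put
$$
A=A_{\mathrm{inf}}(\cO)=W(\cO^\flat),\qquad q=[\varepsilon]\in A,\qquad \tilxi=[p]_q .
$$
The rings $A$ and $A/p=\cO^\flat$ are local domains. The kernel of the surjection
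$\theta\colon A\to\cO$ is generated by $\varphi^{-1}(\tilxi)$, and $A$ is complete for
this ideal \cite[\S3]{BMS1}.

We call a quasi-regular semiperfectoid $\cO$-algebra, in the sense of \cite[\S4]{BMS2}, a
\emph{qrsp algebra}. Perfectoid $\cO$-algebras are qrsp, and so are their $p$-torsion free
quotients by finite regular sequences. The spectra $K$, $\THH$, $\TC^-$, $\TP$, $\TC$ and
$\HH$ are always $p$-completed, and we omit $\Z_p$ from the notation. By \cite{NS},
$\TC$ is the equalizer of two multiplicative maps $\can,\varphi\colon\TC^-\to\TP$. We use
two results of Bhatt, Morrow and Scholze.

\begin{enumerate}
\item[(A)] \cite[Theorem 6.1, Propositions 6.2 and 6.3]{BMS2}. For perfectoid $R$ there is
a natural isomorphism $\pi_0\TC^-(R)\cong A_{\mathrm{inf}}(R)$, under which $\varphi$ is the
Frobenius and the map to $\pi_0\THH(R)=R$ is $\theta$. There are classes $u$ and $v_0$ of
degrees $2$ and $-2$, and a generator $\xi_0$ of $\ker(\theta)\subset A$, such that
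\begin{gather*}
\pi_*\TC^-(\cO)=A[u,v_0]/(uv_0-\xi_0),\qquad \pi_*\THH(\cO)=\cO[u],\\
\pi_*\TP(\cO)=A[\can(v_0)^{\pm1}],\qquad \varphi(v_0)=\varphi(\xi_0)\,\can(v_0).
\end{gather*}

\item[(B)] \cite[Theorems 7.1 and 7.2]{BMS2}. For a qrsp algebra $R$, the spectra
$\THH(R)$, $\TC^-(R)$ and $\TP(R)$ have homotopy only in even degrees, and $\can$ is an
isomorphism on $\pi_0$. The ring $\hprism_R:=\pi_0\TC^-(R)$ is complete and separated for
a natural multiplicative filtration $\Nyg{n}\hprism_R$, the Nygaard filtration. For
$n\geq0$, multiplication by $v_0^n$ is an isomorphism
$\pi_{2n}\TC^-(R)\cong\Nyg{n}\hprism_R$, and it induces
$$
\pi_{2n}\THH(R)\cong\Nyg{n}\hprism_R/\Nyg{n+1}\hprism_R .
$$
\end{enumerate}

Since $\varphi(\xi_0)$ and $\tilxi$ generate the same ideal of $A$, it follows that
\begin{equation}\label{eq:frob}
\varphi(\Nyg{1}\hprism_R)\subseteq\tilxi\,\hprism_R .
\end{equation}
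More precisely, there is a divided Frobenius
$\varphi/\tilxi\colon\Nyg1\hprism_R\to\hprism_R$, which sends $v_0w$ to
$(\varphi(v_0)/\tilxi)\,\varphi(w)$. As in \cite[\S1.1]{ALB}, we write
$\hprism_R^{\varphi=\tilxi}$ for the kernel of $\varphi/\tilxi-1$.

The monoid $R^\flat=\varprojlim_{x\mapsto x^p}R$ is corepresented by the perfectoid algebra
$\cO\langle Z^{1/p^\infty}\rangle$. So by (A) the Teichm\"uller map of perfectoid algebras
extends uniquely to a natural map $[-]_\theta\colon R^\flat\to\hprism_R$ on qrsp algebras.
It is multiplicative, it satisfies $\varphi([x]_\theta)=[x]_\theta^p$, and it lifts the
first coordinate $R^\flat\to R$; all this can be checked on perfectoid algebras. We regard
the Tate module $T_p(R^\times)$ as the group of sequences in $R^\flat$ that start with $1$.

Finally, the map $BR^\times\to K(R)$ induces a natural homomorphism from
$T_p(R^\times)=\pi_2((BR^\times)^\wedge_p)$ to $\pi_2K(R)$. Composing it with the
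cyclotomic trace and the maps $\TC\to\TC^-\to\THH$ gives natural homomorphisms
$$
\ctr\colon T_p(R^\times)\to\pi_2\TC(R),\qquad \tr\colon T_p(R^\times)\to\pi_2\THH(R).
$$
The image of $\ctr(x)$ in $\pi_2\TC^-(R)$ is again written $\ctr(x)$. Besides naturality
we need one classical property of the trace.

\begin{enumerate}
\item[(C)] \cite[\S5]{BHM}, \cite[\S8.4]{Loday}. The cyclotomic trace lifts the Dennis
trace $K\to\HH$. The restriction of the Dennis trace to $BR^\times$ is induced by the
simplicial map
$$
(g_1,\dots,g_n)\mapsto(g_1\cdots g_n)^{-1}\otimes g_1\otimes\dots\otimes g_n .
$$
\end{enumerate}

\subsection{Main results}

Part (2) of the following theorem is \cite[Theorem 1.2]{ALB}. Part (1) is the construction
of the isomorphism that occurs in it, cf.\ \cite[\S6]{ALB}.

\begin{theorem}[Ansch\"utz--Le Bras; cf.\ Theorem \ref{thm:main}]\label{thm:intro}
Let $R$ be a qrsp algebra.
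\begin{enumerate}
\item There is a unique $v\in\pi_{-2}\TC^-(\cO)$ with $v\cdot\ctr(\varepsilon)=q-1$. It
generates $\pi_{-2}\TC^-(\cO)$, and multiplication by $v$ induces an isomorphism
$\beta_\varepsilon\colon\pi_2\TC(R)\cong\hprism_R^{\varphi=\tilxi}$.
\item For all $x\in T_p(R^\times)$ one has
$\beta_\varepsilon(\ctr(x))=\log_q([x]_\theta)$.
\end{enumerate}
\end{theorem}

The meaning of the series is made precise in Section \ref{sec:qlog}. Both parts will
follow from one uniqueness statement.

\begin{theorem}[cf.\ Theorem \ref{thm:rigid}]\label{thm:intro-rigid}
Every homomorphism $T_p(R^\times)\to\hprism_R$ which is natural in the qrsp algebra $R$ has
the form $x\mapsto v\cdot\ctr(x)$ for some $v\in\pi_{-2}\TC^-(\cO)$.
\end{theorem}

The argument runs as follows. The Tate module is corepresented by the $p$-completed group
algebra of $\Q_p/\Z_p$, and a natural homomorphism gives a primitive element over this
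ring. The topological Hochschild homology of this ring is the homology of a disjoint union
of copies of $\CP^\infty$, in which the primitive elements are the multiples of a single
class of degree $2$. That class is the trace, and Theorem \ref{thm:intro-rigid} follows by
climbing the Nygaard filtration. Since the $q$-logarithm is a natural homomorphism, it is a
multiple of the trace. Setting $x=\varepsilon$ determines the factor.

The proof in \cite{ALB} passes to the same universal ring, and we take this reduction from
there. That proof then uses the prism structure on $\pi_0\TC^-$ from \cite{BS} and an
injectivity theorem for transversal prisms to reduce to Hochschild homology, where the
Dennis trace is computed with the cotangent complex and two sign conventions are compared.
The class $v$ is constructed beforehand, with the help of a theorem of Fargues and
Fontaine, and the series is defined through $q$-divided powers. None of these steps is
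needed here, and no result of \cite{ALB} is used.

Several ingredients have close relatives in the literature. A form of Theorem
\ref{thm:intro}(1), over an algebraically closed field, goes back to Hesselholt \cite{Hes}.
Theorem \ref{thm:intro-rigid} is a topological counterpart of the description of the
Breuil--Kisin twist of a prism by natural maps out of the Tate module, see
\cite[Remark 2.7.7]{BL} and \cite{ALB2}, and of Drinfeld's determination of the additive
characters of his group scheme $G_\Sigma$ \cite[\S2.7]{Dri}. Manam \cite{Man}, extending
work of Morava \cite{Mor}, identified the Cartier dual of $G_\Sigma$ with the formal group
given by the cohomology of $\CP^\infty$ in a variant of $\TP$. The divisibility of
$X^{p^r}-1$ and the limit formula in Section \ref{sec:qlog} are the $q$-versions of Bhatt
and Lurie's construction of the prismatic logarithm \cite[\S\S2.5--2.6]{BL}. We give direct
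proofs of everything we need from this circle of ideas. What appears to be new is the
deduction of Theorem \ref{thm:intro}, normalization included, from the primitive elements
of $\THH$.

\subsection{Plan of the paper}

Section \ref{sec:dennis} finds the primitive elements in $\THH$ of the universal ring, and
Section \ref{sec:rigid} deduces Theorem \ref{thm:intro-rigid}. Section \ref{sec:qlog} shows
that the $q$-logarithm is well defined and additive. Theorem \ref{thm:intro} is proved in
Section \ref{sec:main}.

\section{The Dennis trace of a group algebra}\label{sec:dennis}

In this section we characterize the trace of the universal element of the Tate module.
Write the group $G=\Q_p/\Z_p$ multiplicatively, with neutral element $e$. For $k=0,1,2$ let
$$
S_k=\cO[G^k]^\wedge_p
=\cO\langle Z_1^{1/p^\infty},\dots,Z_k^{1/p^\infty}\rangle/(Z_1-1,\dots,Z_k-1),
$$
and put $S=S_1$. These are qrsp algebras. As $T_p(R^\times)=\mathrm{Hom}(G,R^\times)$, the
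algebra $S_k$ corepresents $R\mapsto T_p(R^\times)^k$. Let $t\in T_p(S^\times)$ and
$t_1,t_2\in T_p(S_2^\times)$ be the universal elements. The two inclusions and the diagonal
$G\to G^2$ induce maps
$$
i_1,\ i_2,\ d\colon S\to S_2,
$$
which send $t$ to $t_1$, $t_2$ and $t_1t_2$ respectively.

\begin{definition}
Let $F$ be a functor from qrsp algebras to abelian groups. An element $z\in F(S)$ is
\emph{primitive} if $d(z)=i_1(z)+i_2(z)$ in $F(S_2)$.
\end{definition}

A natural homomorphism $L\colon T_p(R^\times)\to F(R)$ is determined by $L(t)$, and $L(t)$
is primitive.

\begin{lemma}\label{lem:thh}
There are isomorphisms
$$
\pi_{2n}\THH(S_k)\cong\bigoplus_{j=0}^n
u^{n-j}\,H_{2j}\bigl(G^k\times(\CP^\infty)^k;\cO\bigr)^\wedge_p
$$
compatible with $i_1$, $i_2$ and $d$. In particular these groups are $p$-torsion free and
$p$-adically separated.
\end{lemma}

\begin{proof}
For an abelian group $H$, the spectrum $\THH(\cO[H])$ is the $p$-completion of
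$\THH(\cO)\otimes\Sigma^\infty_+B^{\mathrm{cy}}H$, where $B^{\mathrm{cy}}H$ is the cyclic bar
construction (cf.\ \cite[\S IV.3]{NS}). It does not change when $\cO[H]$ is $p$-completed.
The formula
\begin{equation}\label{eq:bar}
(h_0,\dots,h_n)\mapsto(h_0\cdots h_n;\,h_1,\dots,h_n)
\end{equation}
defines a natural isomorphism of simplicial sets $B^{\mathrm{cy}}H\cong H\times BH$. The
inclusion $G\subset\mathbb{R}/\Z$ induces a map $BG\to\CP^\infty$ which is an isomorphism on
mod $p$ homology. Now apply the K\"unneth formula, using that $\THH(\cO)$ is an
$\cO$-algebra with homotopy ring $\cO[u]$ and that $(\CP^\infty)^k$ has free homology in
even degrees.
\end{proof}

\begin{proposition}\label{prop:prim}
The only primitive element of $\pi_0\THH(S)$ is $0$. For $n\geq1$, the primitive elements
of $\pi_{2n}\THH(S)$ are the $\cO$-multiples of $u^{n-1}\tr(t)$.
\end{proposition}

\begin{proof}
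Let $b_j\in H_{2j}(\CP^\infty;\Z)$ be the class of $\CP^j$, so that the diagonal sends $b_j$
to $\sum_{r+s=j}b_r\otimes b_s$. Write $gb_j$ for its copy in the component $g\in G$. By
Lemma \ref{lem:thh}, an element of $\pi_{2n}\THH(S)$ is uniquely a $p$-adically convergent
sum $z=\sum a_{g,j}u^{n-j}gb_j$, with $g\in G$, $0\leq j\leq n$ and $a_{g,j}\in\cO$. It is
primitive if and only if
$$
\sum_{g,j}a_{g,j}u^{n-j}\sum_{r+s=j}gb_r\otimes gb_s
=\sum_{g,j}a_{g,j}u^{n-j}\,(gb_j\otimes eb_0+eb_0\otimes gb_j).
$$
For $g\neq e$, the coefficient of $gb_j\otimes gb_0$ gives $a_{g,j}=0$. For $j\geq2$, the
coefficient of $eb_1\otimes eb_{j-1}$ gives $a_{e,j}=0$. The coefficient of
$eb_0\otimes eb_0$ gives $a_{e,0}=0$. So the primitive elements are $0$ for $n=0$, and the
multiples of $u^{n-1}eb_1$ for $n\geq1$.

In particular $\tr(t)=a\cdot eb_1$ for some $a\in\cO$, and it remains to see that $a$ is a
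unit. The map $\THH(S)\to\HH(S/\cO)$ sets $u=0$, so we can read off $a$ from the Dennis
trace. By (C) and \eqref{eq:bar}, the Dennis trace restricted to $BG$ is induced by the
inclusion of the component $\{e\}\times BG$. Hence $a\cdot eb_1$ is the Hurewicz image of
the generator $t$ of $\pi_2(BG^\wedge_p)=\pi_2((\CP^\infty)^\wedge_p)=\Z_p$, and
$a\in\Z_p^\times$.
\end{proof}

\section{Natural homomorphisms on the Tate module}\label{sec:rigid}

We now lift Proposition \ref{prop:prim} along the Nygaard filtration.

\begin{theorem}\label{thm:rigid}
Let $L\colon T_p(R^\times)\to\hprism_R$ be a homomorphism which is natural in the qrsp
algebra $R$. Then there is $v\in\pi_{-2}\TC^-(\cO)$ such that $L(x)=v\cdot\ctr(x)$ for all
$R$ and all $x\in T_p(R^\times)$.
\end{theorem}

\begin{proof}
The primitive elements of $\hprism_S$ form an $A$-module, which contains $L(t)$ and
$c:=v_0\cdot\ctr(t)$. Let $z\in\Nyg{n}\hprism_S$ be primitive. Its class in
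$\pi_{2n}\THH(S)$ is then primitive as well. If $n=0$, Proposition \ref{prop:prim} shows
that $z\in\Nyg1\hprism_S$. If $n\geq1$, it shows that the class is
$\theta(a_n)u^{n-1}\tr(t)$ for some $a_n\in A$. This is also the class of
$$
a_n\xi_0^{n-1}c=v_0^n\cdot a_nu^{n-1}\ctr(t).
$$
So $z-a_n\xi_0^{n-1}c$ is a primitive element of $\Nyg{n+1}\hprism_S$.

Start with $z=L(t)$ and iterate. The sum $a=\sum_{n\geq1}a_n\xi_0^{n-1}$ converges in $A$,
and $L(t)-ac$ lies in every step of the Nygaard filtration. Thus $L(t)=av_0\cdot\ctr(t)$,
and by naturality we may take $v=av_0$.
\end{proof}

\section{The $q$-logarithm}\label{sec:qlog}

In this section we show that $x\mapsto\log_q([x]_\theta)$ is a well-defined natural
homomorphism. We first work over one of the rings $S_k$, and abbreviate
$D=\hprism_{S_k}$ and $\Nyg{m}=\Nyg{m}D$. For $x\in T_p(S_k^\times)$ put
$$
X=[x]_\theta\in1+\Nyg1,\qquad P_n=(X-1)(X-q)\cdots(X-q^{n-1})\in\Nyg{n}.
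$$

\begin{lemma}\label{lem:tf}
Each $D/\Nyg{m}$ is $p$-adically separated. If $n\geq1$ and $z\in D$ satisfy
$[n]_qz\in\Nyg{m}$, then $z\in\Nyg{m}$. In particular $[n]_q$ is a non-zero divisor in $D$.
\end{lemma}

\begin{proof}
By (B) and Lemma \ref{lem:thh}, the graded pieces of the Nygaard filtration are torsion
free and $p$-adically separated. As $q-1\in\Nyg1$, the element $[n]_q$ acts on them as
multiplication by $n$.
\end{proof}

\begin{proposition}\label{prop:div}
For $n\geq1$, both $X^n-1$ and $P_n$ are divisible by $[n]_q$ in $D$. The quotients
$y_n(x)=(X^n-1)/[n]_q$ and $\lambda_n(x)=P_n/[n]_q$ satisfy $\lambda_n(x)\in\Nyg{n}$ and
\begin{equation}\label{eq:triangle}
y_n(x)=\sum_{j=1}^n\binom{n-1}{j-1}_q\lambda_j(x).
\end{equation}
\end{proposition}

Here $\binom{n}{j}_q=\prod_{i=1}^j[n+1-i]_q/[i]_q\in\Z[q]$ is the Gaussian binomial
coefficient.

\begin{proof}
We show by induction on $r\geq0$ that $[p^r]_q$ divides $X^{p^r}-1$, the case $r=0$ being
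trivial. If $X^{p^r}-1=[p^r]_qy$, then $y\in\Nyg1$ by Lemma \ref{lem:tf}. Applying $\varphi$
and using \eqref{eq:frob}, we get
$$
X^{p^{r+1}}-1=[p^r]_{q^p}\,\varphi(y)\in[p^r]_{q^p}[p]_qD=[p^{r+1}]_qD .
$$
If $n=p^rm$ with $p\nmid m$, then $[n]_q=[p^r]_q[m]_{q^{p^r}}$ and the last factor is a unit
in $A$. So $[n]_q$ divides $X^{p^r}-1$, and hence $X^n-1$.

Next we use the classical identity
$$
X^n-1=\sum_{j=1}^n\binom{n}{j}_qP_j ,
$$
which follows by induction from $XP_j=P_{j+1}+q^jP_j$ and the rule
$\binom{n+1}{j}_q=q^j\binom{n}{j}_q+\binom{n}{j-1}_q$. Suppose that $P_j=[j]_q\lambda_j(x)$
for all $j<n$. Since $[j]_q\binom{n}{j}_q=[n]_q\binom{n-1}{j-1}_q$, the terms with $j<n$ in
the identity are divisible by $[n]_q$. So is the left hand side, and therefore so is the
last term $P_n$. Dividing by $[n]_q$ gives \eqref{eq:triangle}. Finally
$\lambda_n(x)\in\Nyg{n}$ by Lemma \ref{lem:tf}.
\end{proof}

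Now let $R$ be any qrsp algebra and $x\in T_p(R^\times)$. We define
$\lambda_n(x)\in\Nyg{n}\hprism_R$ as the image of $\lambda_n(t)$ under the map $S\to R$
classifying $x$. This is the only natural choice of a quotient $P_n/[n]_q$, and for $R=S_k$
it is the element above.

\begin{definition}
For $x\in T_p(R^\times)$ we set
$$
\log_q([x]_\theta)=\sum_{n=1}^\infty(-1)^{n-1}q^{-n(n-1)/2}\lambda_n(x)\in\hprism_R .
$$
The series converges for the Nygaard filtration, and its sum is natural in $R$.
\end{definition}

\begin{proposition}\label{prop:add}
The map $T_p(R^\times)\to\hprism_R$, $x\mapsto\log_q([x]_\theta)$, is a homomorphism.
\end{proposition}

\begin{proof}
By naturality we may take $R=S_2$, and it suffices to work in $D/\Nyg{m}$ for a fixed
$m\geq1$. This is a $p$-adically separated algebra over $\Lambda=\Z_p[q]/(q-1)^m$, which is
a finite free $\Z_p$-module. In $\Lambda[1/p]$ the elements $q$ and $[i]_q$ are invertible,
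and $[n]_q=[i]_q+q^i[n-i]_q$ gives
$$
\binom{n-1}{j-1}_q=\prod_{i=1}^{j-1}q^{-i}\Bigl(\frac{[n]_q}{[i]_q}-1\Bigr).
$$
Let $n=p^r$ with $r\to\infty$. Then $[n]_q\in(p,q-1)^r$ tends to $0$ in $\Lambda$, so this
coefficient tends to $(-1)^{j-1}q^{-j(j-1)/2}$. Only the terms with $j<m$ in
\eqref{eq:triangle} survive in $D/\Nyg{m}$, so in this ring
$$
\log_q([x]_\theta)=\lim_{r\to\infty}y_{p^r}(x).
$$
The claim follows by passing to the limit in
\[
y_n(xx')=y_n(x)+y_n(x')+[n]_q\,y_n(x)\,y_n(x').\qedhere
\]
\end{proof}

\begin{remark}
This remark, which is not used below, compares topologies. In \cite[\S4]{ALB} the quotients
$P_n/[n]_q$ are also chosen naturally, so they agree with ours, but the series is summed
$(p,\tilxi)$-adically. On $D=\hprism_S$ that topology is separated, as it induces the
$p$-adic topology on each $D/\Nyg{m}$. So the two definitions agree once we check that our
series for $x=t$ also converges $\tilxi$-adically to its sum.

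By Lemma \ref{lem:thh}, $u$ acts injectively on $\pi_*\THH(S)/p$. Hence $\xi_0$ is a
non-zero divisor on $D/p$, and so is $\tilxi$, which is a unit times $\xi_0^p$ modulo $p$.
Thus $D/\tilxi$ is $p$-torsion free. Modulo $\tilxi$, any $p$ consecutive factors of $P_n$
have product $X^p-1=0$. So $\tilxi^{\lfloor n/p\rfloor}$ divides
$[p]_{q^n}P_n=\tilxi\,[n]_{q^p}\lambda_n(t)$. Since $[n]_{q^p}\equiv n$ modulo $\tilxi$, we
find that $\tilxi^j$ divides $\lambda_n(t)$ for $n\geq p(j+1)$. The quotient lies in
$\Nyg{n}$ by Lemma \ref{lem:tf}, so the corresponding tails of the series are divisible by
$\tilxi^j$.
\end{remark}

\section{The cyclotomic trace in degree $2$}\label{sec:main}

It remains to combine the last two sections and to evaluate at $\varepsilon$.

\begin{theorem}\label{thm:main}
There is a unique $v\in\pi_{-2}\TC^-(\cO)$ with $v\cdot\ctr(\varepsilon)=q-1$, and it
generates this $A$-module. For every qrsp algebra $R$, multiplication by $v$ induces an
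isomorphism $\beta_\varepsilon\colon\pi_2\TC(R)\cong\hprism_R^{\varphi=\tilxi}$, and the
composition
$$
T_p(R^\times)\to\pi_2K(R)\to\pi_2\TC(R)\xrightarrow{\ \beta_\varepsilon\ }
\hprism_R^{\varphi=\tilxi}
$$
sends $x$ to $\log_q([x]_\theta)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:add} and Theorem \ref{thm:rigid}, there is a class $v=av_0$, with
$a\in A$, such that
\begin{equation}\label{eq:main}
v\cdot\ctr(x)=\log_q([x]_\theta)
\end{equation}
for all $R$ and $x$. Take $R=\cO$ and $x=\varepsilon$. Then $X=q$ and $P_n=0$ for $n\geq2$,
so
$$
v\cdot\ctr(\varepsilon)=q-1 .
$$
As $A$ is a domain, this equation determines $v$.

The class $\ctr(\varepsilon)$ comes from $\TC$, so $\can$ and $\varphi$ send it to the same
element $w$ of the domain $\pi_*\TP(\cO)$. We get $\can(v)\,w=q-1$ and
$\varphi(v)\,w=q^p-1=\tilxi\,(q-1)$, whence
\begin{equation}\label{eq:phiv}
\varphi(v)=\tilxi\,\can(v).
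\end{equation}
By (A) this reads $\varphi(a)\varphi(\xi_0)=\tilxi a$, so $\varphi(a)$ is a unit multiple of
$a$. The image $\bar a$ of $a$ in the domain $A/p=\cO^\flat$ is non-zero, because it divides
$\varepsilon-1$. Since $\bar a^p$ is a unit multiple of $\bar a$, we conclude that $\bar a$,
and hence $a$, is a unit. Thus $v$ is a generator.

By (A) and (B), multiplication by $v$ and by $\can(v)$ now gives isomorphisms
$$
\pi_2\TC^-(R)\cong\Nyg1\hprism_R,\qquad \pi_2\TP(R)\cong\hprism_R .
$$
They carry $\can$ to the inclusion and, by \eqref{eq:phiv}, they carry $\varphi$ to
$\varphi/\tilxi$. As $\pi_3\TP(R)=0$, the group $\pi_2\TC(R)$ is the kernel of
$\varphi-\can$ on $\pi_2\TC^-(R)$. So $\beta_\varepsilon$ is an isomorphism, and
\eqref{eq:main} is the asserted formula.
\end{proof}

\begin{remark}
In \cite[\S6]{ALB} the class $v$ is defined as the inverse of
$\sigma=\can(\ctr(\varepsilon))/(q-1)$. This is the class in Theorem \ref{thm:main}, so
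$\beta_\varepsilon$ is the same isomorphism as there. Ansch\"utz and Le Bras combine the
theorem with results of \cite{CMM} to show that $\log_q([-]_\theta)$ is a bijection from
$T_p(R^\times)$ to $\hprism_R^{\varphi=\tilxi}$. We have nothing to add to that deduction.
\end{remark}

\end{document}
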